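\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.15cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\lk}{\lesssim_\varkappa}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\title{One energy inequality for the small-time\\
Wasserstein action of $\Phi^4_3$, and two chaoses for KPZ}
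\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Assaad's theorems on the small-time Wasserstein
action of centered KPZ and dynamical $\Phi^4_3$. The rates are unchanged,
hold at every small positive time, and are uniform in the spectral cutoff.
For $\Phi^4_3$, a formula of Bismut type expresses the velocity of the law
through a damped linearized equation whose forcing is smooth in space.
One weighted $L^2$ inequality then bounds both the solution and this
velocity. For KPZ, two terms of the chaos expansion are enough.
\end{abstract}

\section{Introduction}

How much must one know about a singular stochastic equation to compute the
initial speed of its law? Assaad \cite{A} proved that, for KPZ and
$\Phi^4_3$ started from zero, this speed is asymptotically that of the
linear equation. His proof differentiates the solution with respect to the
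time horizon. For $\Phi^4_3$ this differentiates every renormalized product
and calls for estimates well beyond the energy space. We show that energy
estimates suffice.

\subsection{Actions and velocities}

Let $\rho_t$ be a curve in $\mathcal P_2(H)$, with $H$ a separable Hilbert
space. A \emph{test} is a smooth cylinder function, bounded with all its
derivatives. If $\int\varphi\,d\rho_t$ is differentiable at $t$ for all
tests, the \emph{action} is defined by
\[
 \sqrt{\cA_\rho(t)}=\sup_{\|\nabla\varphi\|_{L^2(\rho_t)}\le1}
 \frac d{dt}\int\varphi\,d\rho_t .
\]
This is the norm of the minimum current. On locally $AC^2$ curves it agrees
almost everywhere with the $W_2$ speed \cite[Chapter~8]{AGS}.

The reference curve is the law $\gamma_t$ of the solution of
$dZ=-AZ\,dt+\sqrt{2a}\,dw$, $Z_0=0$, where $w$ is a cylindrical Brownian
motion. Write $\cA_0$ for its action, and put
\[
 B_t=\frac A{e^{2tA}-I},\qquad
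 e(t)=\sup_{\|\nabla\varphi\|_{L^2(\rho_t)}\le1}
 \Bigl|\frac d{dt}\int\varphi\,d\rho_t
       -\int\la\nabla\varphi,B_tx\ra_H\,d\rho_t\Bigr| .
\]
Given $Y$ with law $\rho_t$, we call $V\in L^2(\Omega;H)$ a \emph{velocity}
of $Y$ if
\[
 \frac d{dt}\int\varphi\,d\rho_t=\E\la\nabla\varphi(Y),V\ra_H
 \quad\text{for all tests.}
\]
A velocity need not be the time derivative of a realization of the curve.

\subsection{The two results}

Theorems~\ref{th:kpz} and~\ref{th:phi} contain the two main theorems of
\cite{A}. They give
\begin{equation}\label{eq:constants}
\begin{aligned}
 t^{3/2}\cA_{\rm KPZ}(t)&\longrightarrow
 K_1:=\frac{\sigma^2[\zeta(3/2)-1]}{16\sqrt{2\pi\nu}},\\
 t^{7/4}\cA_{\Phi^4}(t)&\longrightarrow
 K_3:=\frac{a\Gamma(7/4)[\zeta(7/4)-1]}{2^{15/4}\pi^2\nu^{3/2}}.
\end{aligned}
\end{equation}
The normalized actions differ from the Gaussian ones by $O(g^2t^{1/2})$ and
$O(t^{1/8-\varpi})$, respectively. In \cite{A} the full $\Phi^4_3$ field is
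the limit of its Galerkin approximations. We prove the theorem for every
subsequential limit, so we use no solution theory for the singular equation.

\subsection{Why one energy inequality is enough}

The Galerkin equation is a gradient system,
$dX=-\nabla U(X)\,ds+\sqrt{2a}\,dw$. We show that a velocity of $X$ is
obtained by solving
\begin{equation}\label{eq:V}
 dV=-(\nabla^2U(X)+2B_s)V\,ds-2B_s\nabla U(X)\,ds+\sqrt{2a}\,B_s\,dw .
\end{equation}
In the linear case the solution is $B_sZ_s$. Equation \eqref{eq:V} contains
no derivative of a renormalized product. Its forcing passes through the
smoothing operator $B_s$. Its damping satisfies $A+2B_s\ge1/s$, which
absorbs the singularity at $s=0$.

The solution and the velocity therefore obey equations with the same rough
potential, the Wick square. One weighted energy inequality controls that
potential. In each equation a source remains in which the Wick square
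multiplies a H\"older path, and one explicit corrector removes both. We run
this deterministic argument on Cameron--Martin shifts of an event of
probability $1/2$. Gaussian isoperimetry turns the result into moments.

\subsection{Contribution and earlier work}

The statements are due to Assaad. From \cite{A} we also take the comparison
with $B_tx$, the noise rotation and first-chaos cancellation for KPZ, the
pair of forward and backward weights, the mode count in
Lemma~\ref{lem:proj}, and the use of isoperimetry. We prove each in the form
we need. The exponential weights go back to Hairer--Labb\'e \cite{HL} and
Jagannath--Perkowski \cite{JP}. The identity they satisfy is the generalized
relative entropy of \cite{MMP}.

Our contribution is to use \eqref{eq:V} together with the corrector of
Lemma~\ref{lem:corr}. This removes from the proof in \cite{A} the quartic
entropy, the paracontrolled change of variables and its commutators, the
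local fixed-point theory, the random frequency thresholds, the derivatives
of the Gaussian data, and the differentiable realization of the limit.
For KPZ it is enough to rotate the heat solution before taking its
logarithm, and convexity replaces the stopping-time proof of inverse moments.

Formula \eqref{eq:V} belongs to the family of Bismut \cite{Bis} and
Elworthy--Li \cite{EL}. It is closest to the divergence formulae of
Thalmaier and Thompson \cite{TT}; see \cite{MPM} for logarithmic derivatives
of stochastic PDEs. Damping only the low modes is an idea familiar from
\cite{HM}. The corrector is a nonlinear version of the paraproduct ansatz of
\cite{GIP}, and the diagram estimates follow \cite{MWX}. Moments of
linearized flows were obtained from isoperimetry in \cite{CLL}, and for
$\Phi^4_2$ from stopping times in \cite{KT}. Inverse moments of the heat
solution are due to Mueller and Nualart \cite{MN}; our argument is a variant
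of that of Moreno Flores \cite{MF}, which follows Talagrand.

Section~\ref{sec:common} collects three general facts.
Sections~\ref{sec:kpz} and~\ref{sec:phi} treat the two equations.
The appendices contain the Gaussian and projection estimates.

\section{Comparison with the Gaussian current}\label{sec:common}

In both applications $A$ is diagonal in the Fourier basis, with eigenvalues
$\lambda_k>0$, and $0\le B_t\le(2t)^{-1}$. The variance
$q_k=a\lambda_k^{-1}(1-e^{-2t\lambda_k})$ of a mode of $Z_t$ satisfies
$q_k'=2\lambda_k(e^{2t\lambda_k}-1)^{-1}q_k$. Hence $B_tZ_t$ is a velocity
of $Z_t$.

\begin{lemma}[Comparison]\label{lem:compare}
We have $\cA_0(t)=\E\|B_tZ_t\|_H^2$ and
\begin{equation}\label{eq:compare}
 \bigl|\sqrt{\cA_\rho(t)}-\sqrt{\cA_0(t)}\bigr|
 \le e(t)+\frac{W_2(\rho_t,\gamma_t)}{2t}.
\end{equation}
If $V$ is a velocity of $Y$, then $e(t)^2\le\E\|V-B_tY\|_H^2$ and
\begin{equation}\label{eq:sandwich}
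 0\le\E\|V\|_H^2-\cA_\rho(t)\le\E\|V-B_tY\|_H^2 .
\end{equation}
The same holds with a spectrally truncated Gaussian reference.
\end{lemma}
\begin{proof}
Restrict $\frac12\la B_tx,x\ra_H$ to finitely many modes and cut it off
smoothly at large distance. This shows that $B_tx$ is an $L^2(\rho_t)$ limit
of gradients of tests. Thus $\varphi\mapsto\int\la\nabla\varphi,B_tx\ra_Hd\rho_t$
has norm $\|B_tx\|_{L^2(\rho_t)}$. The first two claims follow from the
triangle inequality. The bound on $e(t)$ is Cauchy--Schwarz. Finally,
$\cA_\rho(t)$ is the squared norm of the projection of $V$ onto the closed
span of the variables $\nabla\varphi(Y)$, and that span contains $B_tY$.
\end{proof}

\begin{lemma}[The Gaussian constants]\label{lem:gauss}
Let $\|x\|_H=\|A^{-\varsigma/2}x\|_2$ on $\T^d$. For KPZ take
$(d,\varsigma,a)=(1,0,\sigma^2/2)$ and $A=-\nu\partial_x^2$ on mean-zero
functions. For $\Phi^4_3$ take $(d,\varsigma)=(3,3/4)$ and $A=\mu-\nu\Delta$.
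Put $\varrho=1+d/2-\varsigma$. Then $\cA_0(t)\lesssim t^{-\varrho}$ for
$t\le1$, and $t^\varrho\cA_0(t)\to K_d$ as $t\downarrow0$. The action
$\cA_{0,N}\le\cA_0$ of the modes $|k|_\infty\le N$ has the same limit if
$N\sqrt t\to\infty$. It is $O_N(1/t)$ for fixed $N$.
\end{lemma}
\begin{proof}
We have $t^\varrho\cA_0(t)=at^{d/2}\sum_kf(t\lambda_k)$, where
$f(x)=x^{1-\varsigma}\sum_{n\ge2}e^{-2nx}\lesssim x^{-\varsigma}e^{-x}$.
Since $2\varsigma<d$, this Riemann sum in $\sqrt t\,k$ is bounded and
converges to
\[
 a\int_{\R^d}f(4\pi^2\nu|\xi|^2)\,d\xi
 =\frac{a\Gamma(\varrho)[\zeta(\varrho)-1]}
       {2^\varrho(4\pi\nu)^{d/2}\Gamma(d/2)}=K_d .
\]
The cutoff restricts $\sqrt t\,k$ to a cube of half-side $N\sqrt t$.
Each mode contributes $O(1/t)$ to the action.
\end{proof}

The third fact is Borell's isoperimetric inequality \cite{Bor}, in the
following form.

\begin{lemma}[Isoperimetry]\label{lem:borell}
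Let $\PP$ be a centered Gaussian measure on a separable Banach space, with
Cameron--Martin space $\mathcal H$, and let $\PP(\mathcal G)\ge1/2$.
Suppose that $F$ is measurable, $\psi$ is nondecreasing, and
$F(\omega+\fh)\le\psi(\|\fh\|_{\mathcal H})$ for all $\omega\in\mathcal G$
and $\fh\in\mathcal H$. Then $\PP(F>\psi(r))\le e^{-r^2/2}$ for $r\ge0$.
\end{lemma}

\section{The KPZ equation}\label{sec:kpz}

Let $\T=\R/\mathbb Z$, $H=L^2_0(\T)$, $\nu>0$, $\sigma\ne0$ and
$\kappa=g/(2\nu)$. Let $\Pi$ subtract the spatial mean, and let
\[
 d\cZ=\nu\partial_x^2\cZ\,dt+\kappa\sigma\cZ\,dw,\qquad\cZ_0=1 .
\]
Write $\mu_{g,t}$ for the law of $\kappa^{-1}\Pi\log\cZ_t$, with
$\mu_{0,t}=\gamma_t$, and $\cA_g$ for its action.

\begin{theorem}\label{th:kpz}
Given $G<\infty$, there exist $C,t_0>0$ with the following property. For
$|g|\le G$, the curve $\mu_{g,t}$ is locally $AC^2$ on $(0,t_0]$, and
\[
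 t^{3/2}|\cA_g(t)-\cA_0(t)|\le Cg^2t^{1/2}\quad(0<t\le t_0),
 \qquad \lim_{t\downarrow0}t^{3/2}\cA_g(t)=K_1 .
\]
\end{theorem}
\begin{proof}
The Gaussian case is explicit, so let $g\ne0$.

\emph{The chaos expansion.}
Let $\xi$ be white noise on $(0,1)\times\T$ and $p_t$ the kernel of
$e^{\nu t\partial_x^2}$. After rescaling time, $\cZ_t$ has the law of
$1+\sum_{n\ge1}\kappa^nI_n(t,\cdot)$, where
\[
 I_n(t,x)=\sigma^nt^{n/2}\int_{0<r_1<\dots<r_n<1}
 \prod_{i=1}^np_{t(r_{i+1}-r_i)}(y_{i+1}-y_i)\,\xi(dr_i\,dy_i),
 \qquad(r_{n+1},y_{n+1})=(1,x).
\]
We use this realization. Parseval gives
$\|(t\partial_t)^jp_{tr}\|_2^2\lesssim(tr)^{-1/2}$ for $j\le2$ and $t,r\le1$.
Integration over the simplex and hypercontractivity \cite{Jan} then give,
uniformly in $x$,
\begin{equation}\label{eq:In}
 \|(t\partial_t)^jI_n(t,x)\|_{L^p(\Omega)}
 \le C_p^n\,t^{n/4}\,\Gamma(1+n/2)^{-1/2},\qquad j\le2,\quad p<\infty .
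\end{equation}

\emph{Inverse moments.}
Choose $t_0$ so that $\sum_nn\kappa^{2n}\E I_n^2\le1/16$ for $t\le2t_0$.
Let $(\phi_i)$ be an orthonormal basis of bounded continuous functions on
$(0,1)\times\T$, and put $\xi_i=\xi(\phi_i)$. Comparing chaos expansions,
\[
 \cZ^{(j)}:=\E[\cZ_t(x)\mid\xi_1,\dots,\xi_j]
 =\mathbf E\exp\sum_{i\le j}\bigl(l_i\xi_i-\tfrac12l_i^2\bigr),\qquad
 l_i=\kappa\sigma\sqrt t\int_0^1\phi_i(r,\mathsf b_{1-r})\,dr,
\]
where $\mathbf E$ averages over a Brownian path $\mathsf b$ from $x$ with
generator $\nu t\partial_x^2$. So $\log\cZ^{(j)}$ is convex on $\R^j$.
By Chebyshev, $\cZ^{(j)}\ge\frac12$ and $|\nabla\cZ^{(j)}|\le\frac12$ with
probability at least $1/2$. At such a point, convexity gives
$-\log\cZ^{(j)}(\xi+\fh)\le\log2+|\fh|$. Lemma~\ref{lem:borell} and Fatou's
lemma yield $\E\cZ_t(x)^{-p}\le C_p$ for all $p$.

\emph{A velocity.}
Fix $t\le t_0$. For a real mean-zero Fourier mode $e_k$,
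\[
 \la I_1(s),e_k\ra=\sqrt{q_k(s)}\,\xi(u_k(s)\otimes e_k),
\]
where $u_k(s)\in L^2(0,1)$ is the unit vector proportional to
$e^{-s\lambda_k(1-r)}$. The vector $\dot u_k=t\partial_tu_k(t)$ is orthogonal
to $u_k(t)$. Its squared norm is the variance of $t\lambda_k(1-r)$ under
$u_k^2\,dr$, which is at most $1/2$. Hence there is a skew-adjoint
$\mathsf A$ on $L^2((0,1)\times\T)$, of norm at most one, sending each
$u_k(t)\otimes e_k$ to $-\dot u_k\otimes e_k$.

Build $\cZ_s$ from the rotated noise $\phi\mapsto\xi((s/t)^{\mathsf A}\phi)$.
This leaves its law unchanged. Let a dot denote $s\partial_s$ at $s=t$ for
the rotated objects. On the $n$th chaos the rotation has a generator of norm
at most $n$, so $\dot I_n$ also obeys \eqref{eq:In}. Thus $\cZ_s(x)$ is
differentiable at $t$ in every $L^p(\Omega)$, uniformly in $x$. By the
inverse moments, so is its logarithm. Therefore
\[
 V=\frac1{\kappa t}\Pi\frac{\dot\cZ}{\cZ_t}
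 \quad\text{is a velocity of}\quad Y=\frac1\kappa\Pi\log\cZ_t .
\]
The choice of $\mathsf A$ gives $\Pi\dot I_1=tB_tZ_t$, where $Z_t=\Pi I_1(t)$.

\emph{Expansion.}
By \eqref{eq:In} and the inverse moments,
$1/\cZ_t=1-\kappa I_1+O(\kappa^2t^{1/2})$ and
$\dot\cZ=\kappa\dot I_1+\kappa^2\dot I_2+O(|\kappa|^3t^{3/4})$ in every
$L^p(\Omega)$. Hence, in $L^2(\Omega;H)$,
\[
 Y=Z_t+O(|\kappa|t^{1/2}),\qquad
 V=B_tZ_t+\frac\kappa t\Pi(\dot I_2-I_1\dot I_1)+O(\kappa^2t^{-1/4}).
\]
The middle term of $V$ is $O(|\kappa|t^{-1/2})$. It is even in the noise,
hence orthogonal to $B_tZ_t=O(t^{-3/4})$. So
\[
 \E\|V\|_H^2=\cA_0(t)+O(\kappa^2/t),\qquad
 \E\|V-B_tY\|_H^2=O(\kappa^2/t).
\]
Now \eqref{eq:sandwich} gives the estimate and Lemma~\ref{lem:gauss} the
limit. The rotated coupling also gives
$\limsup_{s\to t}W_2(\mu_{g,s},\mu_{g,t})/|s-t|\lesssim t^{-3/4}$ at every
$t$, so the curve is locally Lipschitz.
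\end{proof}

\section{The \texorpdfstring{$\Phi^4_3$}{Phi4 3} equation}\label{sec:phi}

Fix $a,\mu,\nu,g>0$. On the unit torus $\T^3$ let $A=\mu-\nu\Delta$,
$\lambda_k=\mu+4\pi^2\nu|k|^2$ and $\|x\|_H=\|A^{-3/8}x\|_2$. For $N\ge1$,
let $P$ be the projection onto the modes $\Lambda_N=\{|k|_\infty\le N\}$,
with real range $E_N$. With $w$ a standard Brownian motion in
$E_N\subset L^2$, consider
\[
 dX=-(AX+F(X))\,ds+\sqrt{2a}\,dw,\qquad dZ=-AZ\,ds+\sqrt{2a}\,dw,
 \qquad X_0=Z_0=0,
\]
where $F(x)=gPx^3+(-3gC_1+9g^2C_2)x$ and
\[
 C_1=a\sum_{k\in\Lambda_N}\frac1{\lambda_k},\qquad
 C_2=\sum_{p,q,p+q\in\Lambda_N}\mathsf s_{pq},\qquad
 \mathsf s_{pq}=\frac{2a^2}
 {\lambda_p\lambda_q(\lambda_p+\lambda_q+\lambda_{p+q})}.
\]
Let $\rho_{N,t}$ be the law of $X_t$, with action $\cA_{g,N}$ and error $e_N$.
A \emph{full law curve} is a curve $\rho_t$ such that, along some sequence of
cutoffs tending to infinity, $\rho_{N,t}\to\rho_t$ weakly on $H$ for each
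$t\le t_0$. The law of the limit field in \cite{A} is such a curve.

\begin{theorem}\label{th:phi}
Let $0<\varpi<1/8$. There exist $t_0,C>0$, depending only on
$a,\mu,\nu,g,\varpi$, such that for all $N$ and $0<t\le t_0$,
\begin{equation}\label{eq:mainN}
 e_N(t)^2\le Ct^{-3/2-2\varpi},\qquad
 t^{7/4}|\cA_{g,N}(t)-\cA_{0,N}(t)|\le Ct^{1/8-\varpi}.
\end{equation}
Full law curves exist. Each belongs to $AC^1([0,t_0];\mathcal P_2(H))$ and to
$AC^2_{\rm loc}((0,t_0];\mathcal P_2(H))$, and its action satisfies
\begin{equation}\label{eq:mainfull}
 t^{7/4}|\cA_g(t)-\cA_0(t)|\le Ct^{1/8-\varpi}\quad(0<t\le t_0),\qquad
 \lim_{t\downarrow0}t^{7/4}\cA_g(t)=K_3 .
\end{equation}
As $t\downarrow0$, $t^{7/4}\cA_{g,N}(t)$ tends to $K_3$ if
$N\sqrt t\to\infty$, and to $0$ if $N$ is fixed.
\end{theorem}

\paragraph{Conventions.}
Put $\eta=3g$, $c=\eta^2C_2$ and $Q=I-P$. Unmarked norms and pairings are
those of $L^2(\T^3)$, and $C^\gamma=B^\gamma_{\infty,\infty}$. Fix a small
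$\eps>0$ and set $\beta=1-2\eps$, $\alpha=100\eps$. We write $s^{\gamma-}$ for
$s^{\gamma-C\eps}$ with an absolute constant $C$, and choose $\eps$ so that
all these losses are smaller than $\min(\varpi,1/100)$. Time runs over
$[0,T]$, with $T\le1$ small. Constants do not depend on $N$ or $T$ unless
indicated.

Let $S_n$, $n\ge0$, be the usual smooth Fourier cutoffs, equal to one for
$|k|\le2^n$ and to zero for $|k|\ge2^{n+1}$. Put $S_n=0$ for $n<0$ and
$\Delta_i=S_i-S_{i-1}$. We use the Bernstein, Sobolev and heat estimates of
\cite{BCD}, and the boundedness of the products
\[
 C^{-\gamma}\times C^{\gamma'}\to C^{-\gamma},\qquad
 C^{-\gamma}\times H^{\gamma'}\to H^{-\gamma'},\qquad
 C^{\gamma'}\times H^\gamma\to H^\gamma\qquad(0<\gamma<\gamma').
\]
By M.~Riesz's theorem, $P$ is uniformly bounded on $L^p$ for $1<p<\infty$,
and hence from $C^{\gamma'}$ to $C^\gamma$. For $0<\gamma<1$ put
$[G]_\gamma=\|G\|_1+\sup_z|z|^{-\gamma}\|G(\cdot+z)-G\|_1$. Summing
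$\|\Delta_iG\|_1\lesssim\min(\|G\|_1,2^{-i\gamma}[G]_\gamma)$ over $i$ gives
\begin{align}
 |\la\Xi,G\ra|&\lesssim\|\Xi\|_{C^{-3/5}}\|G\|_1^{1/3}[G]_\beta^{2/3},
 \label{eq:interp}\\
 |\la\Xi,f_1f_2\ra|&\lesssim\|\Xi\|_{C^{-3/5}}
 \bigl(\|f_1\|\,\|f_2\|_{H^{2/3}}+\|f_1\|_{H^{2/3}}\|f_2\|\bigr).
 \label{eq:tame}
\end{align}

\subsection{The velocity: a damped linearized equation}

Write $Ax+F(x)=\nabla U(x)$. Set $u=X-Z$ and $b_s=B_s(Z_s+2u_s)$, and let
$\chi$ solve
\begin{equation}\label{eq:chi}
 \chi'+(A+DF(X)+2B_s)\chi=-DF(X)b+2AB_su,\qquad\chi_0=0 .
\end{equation}
Since $A+2B_s=A\coth(sA)\ge1/s$ and $DF\ge-C_N$, the propagator of this
equation satisfies $\|J(s,r)\|\le C_Nr/s$ for $r\le s$. Thus $\chi$ is
defined by Duhamel's formula, and is bounded, whenever $Z$ is H\"older
continuous at zero.

\begin{proposition}[Bismut formula]\label{prop:bismut}
For each $t>0$, $V_t=b_t+\chi_t$ is a velocity of $X_t$.
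\end{proposition}
\begin{proof}
Here $N$ is fixed and gradients are taken in $E_N\subset L^2$. The identity
$B'=-2B(A+B)$ gives
\[
 db=-(A+2B)b\,ds-2B\nabla U(X)\,ds-2ABu\,ds+\sqrt{2a}\,B\,dw .
\]
Adding \eqref{eq:chi} shows that $V$ solves \eqref{eq:V}. Also
$V_s=O(s^{-1/2})$ in every $L^p(\Omega)$.

For a vector field $\Phi$ put
$\mathcal D\Phi=a\operatorname{div}\Phi-\la\nabla U,\Phi\ra$. The generator of
$X$ is $L=\mathcal D\nabla$, and direct differentiation gives
$L\mathcal D\Phi=\mathcal D(L\Phi-\nabla^2U\,\Phi)$. Given a test $\varphi$, let
\[
 \Phi_s(x)=\E[J(t,s)^*\nabla\varphi(X_t)\mid X_s=x].
\]
The drift is polynomial and one-sided Lipschitz, so we may differentiate
under the expectation. By the bound on $J$, the field $\Phi_s$ and each of its
$x$-derivatives are $O(s)$ times a polynomial in $\|x\|$. By Feynman--Kac,
$(\partial_s+L)\Phi=(\nabla^2U+2B)\Phi$. Hence
$(\partial_s+L)\mathcal D\Phi=2\mathcal D(B\Phi)$. It\^o's formula and
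\eqref{eq:V} give
\[
 \frac d{ds}\E\la V_s,\Phi_s(X_s)\ra
 =\E\bigl[2a\operatorname{Tr}(B\nabla\Phi_s)-2\la B\nabla U,\Phi_s\ra\bigr](X_s)
 =\frac d{ds}\E\,\mathcal D\Phi_s(X_s).
\]
Both $\E\la V_s,\Phi_s(X_s)\ra$ and $\E\,\mathcal D\Phi_s(X_s)$ vanish as
$s\downarrow0$. At $s=t$ we obtain
$\E\la V_t,\nabla\varphi(X_t)\ra=\E L\varphi(X_t)=\frac d{dt}\E\varphi(X_t)$.
The left side is the mean derivative of $\varphi$ along $V_t$, so it does not
depend on the choice of inner product.
\end{proof}

Since $V-BX=Bu+\chi$, it remains to bound $u$ and $\chi$.

\subsection{One energy inequality}

Put $c_1(s)=\E Z_s(x)^2$, $W=Z^2-c_1$ and $W_3=Z^3-3c_1Z$. Then
\[
 d(s):=\eta(C_1-c_1(s))
 =\eta a\sum_{k\in\Lambda_N}\lambda_k^{-1}e^{-2s\lambda_k}\lesssim s^{-1/2}.
\]
Define $\Psi$ and $Y_\pm$ by
\[
 (\partial_s+A)\Psi=PW_3,\qquad(\pm\partial_s+A)Y_\pm=W,\qquad
 \Psi(0)=Y_+(0)=Y_-(T)=0 .
\]
Let $W\odot f=\sum_i\Delta_iW\,(f-S_{i-3}f)$ be the product without the
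interactions in which $W$ has much the higher frequency. Set
\begin{align*}
 M(s)={}&1+\|W\|_{C^{-1-\eps/2}}+N^{-1}\|W\|_4
 +\sum_\pm\Bigl(N^{-1}\|\Delta Y_\pm\|_{3/(2\eps)}
   +\bigl\|C_2-\nu|\nabla Y_\pm|^2\bigr\|_{C^{-\eps}}\Bigr)\\
 &+\|Z\Psi\|_{C^{-3/5}}+\|Z\Psi^2\|_{C^{-3/5}}
  +\|P(W\odot\Psi)-3C_2Z\|_{H^{-3/4}} .
\end{align*}

\begin{lemma}[The good event]\label{lem:good}
There is a constant $R$, independent of $N$ and $T$, such that the following
event $\mathcal G$ has probability at least $1/2$:
$\int_0^TM^{1/\eps^2}ds\le R$, and
\[
 \|Z_s-Z_r\|_{C^{-1/2-2\vartheta-\eps}}
 +\|\Psi_s-\Psi_r\|_{C^{1/2-2\vartheta-\eps}}\le R|s-r|^\vartheta
 \qquad(r,s\le T,\ 0\le\vartheta\le\tfrac14).
\]
\end{lemma}

The proof is in Appendix~\ref{app:gauss}. Until Section~\ref{sec:end} we fix
a path in $\mathcal G$, and everything is deterministic. H\"older's inequality
gives $\int_0^sM^j\lesssim s^{1-}$ for each fixed $j$. By heat estimates,
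$Y_\pm$ is bounded in $L^\infty_sC^{1-\eps}\cap C_s^{1/4}L^\infty$. In
particular $\|Y_\pm\|_\infty\lesssim T^{1/4}$.

For $n\ge-1$ and either sign, put $K=2^n$, $Y^n=(I-S_n)Y_\pm$ and
$\theta_n=e^{-\eta Y^n}-1$. Then
\begin{equation}\label{eq:theta}
 \|\theta_n\|_\infty\lesssim K^{-1+\eps},\qquad
 \|\theta_n\|_{C^\gamma}\lesssim K^{\gamma-1+\eps}\quad(0<\gamma\le1-\eps).
\end{equation}
The chain rule gives
\begin{equation}\label{eq:chain}
\begin{gathered}
 (\pm\partial_s-\nu\Delta)\theta_n
 =\bigl(\fa_n-\eta(I-S_n)W-c\bigr)(1+\theta_n),\\
 \fa_n=\eta\mu Y^n+\eta^2(C_2-\nu|\nabla Y^n|^2),\qquad
 \|\fa_n\|_{C^{-\eps}}\lesssim MK^{3\eps}.
\end{gathered}
\end{equation}
For the last bound, write
$|\nabla Y^n|^2=|\nabla Y_\pm|^2-\nabla S_nY_\pm\cdot\nabla(2Y_\pm-S_nY_\pm)$
and use $\|\nabla S_nY_\pm\|_{C^{2\eps}}\lesssim K^{3\eps}$.

The case $n=-1$ defines the weights $h_\pm=e^{-\eta Y_\pm}$. Put $m=h_-/h_+$.
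These three functions and their inverses are bounded in $C^{1-\eps}$ and lie
within $CT^{1/4}$ of one. For an absolutely continuous path $f$ in $E_N$, set
\[
 \cL f=f'+Af+\eta P(Wf)+cf,\qquad\cE_f=\int mf^2,\qquad
 D_f=\|A^{1/2}(f/h_+)\|,\qquad\phi_f=P(mf).
\]
We write $\cL^*$ for the same operator with $-f'$ in place of $f'$. Sobolev
embedding and the product rule give
\begin{equation}\label{eq:sob}
 \|f\|_{H^\beta}+\|\phi_f\|_{H^\beta}\lesssim D_f,\qquad
 \|f\|_{H^{1/2}}^2\lesssim\|f\|D_f,\qquad
 \|\phi_f\|_4\lesssim\|f\|_4\lesssim\|f\|^{1/4}D_f^{3/4}.
\end{equation}

\begin{lemma}[Energy inequality]\label{lem:energy}
For small $T$,
\[
 \tfrac12\cE_f'+\tfrac{19}{20}D_f^2\le\la\cL f,\phi_f\ra+CM^{16}\|f\|^2 .
\]
\end{lemma}
\begin{proof}
Let $v=f/h_+$ and $\cL_0=\partial_s+A+\eta W+c$. Write $\fa^\pm$ for
$\fa_{-1}$ with the two signs. By \eqref{eq:chain},
\begin{align*}
 \cL_0f&=h_+(v'-\nu\Delta v)-2\nu\nabla h_+\cdot\nabla v+(\mu+\fa^+)f,\\
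 (h_+h_-)'&=\nu\operatorname{div}(h_-\nabla h_+-h_+\nabla h_-)
            +(\fa^+-\fa^-)h_+h_- .
\end{align*}
Pair the first line with $mf=h_-v$, integrate by parts, and use the second:
\[
 \la\cL_0f,mf\ra=\tfrac12\cE_f'+\int h_+h_-(\nu|\nabla v|^2+\mu v^2)
 +\tfrac12\int(\fa^++\fa^-)h_+h_-v^2 .
\]
The first integral is at least $(1-CT^{1/4})D_f^2$. The second is
$O(M\|f\|D_f)$ by \eqref{eq:tame}. Finally,
$\la\cL_0f,mf\ra-\la\cL f,\phi_f\ra=\eta\la Wf,Q(h_-v)\ra$. By
Lemma~\ref{lem:proj}, $\|Q(h_-v)\|\lesssim N^{-1}MD_f$. This difference is
therefore $O(M^2\|f\|^{1/4}D_f^{7/4})$. Young's inequality concludes.
\end{proof}

\subsection{One corrector for both sources}

Lemma~\ref{lem:energy} accepts sources in $L^2_sH^{-\beta}$. A source
$(\eta W+c)f$ is not uniformly bounded there, even for smooth $f$. We first
remove its part above one frequency.

\begin{lemma}[One scale]\label{lem:one}
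Let $n\ge0$, let $\theta_n$ be built from $Y_+$, and let $f$ be a $C^1$ path
in $E_N$. Then
\[
 \bigl\|\cL P(\theta_nf)+P[(\eta(I-S_n)W+c)f]\bigr\|_{H^{-3/4}}
 \lesssim M^2\bigl(K^{3\eps}\|f\|_{H^{2\eps}}
        +K^{-1/3}(\|f\|_{H^2}+\|f'\|)\bigr).
\]
The same holds for $\cL^*$ and $Y_-$.
\end{lemma}
\begin{proof}
By \eqref{eq:chain}, the function to be estimated is $P$ applied to
\[
 \theta_n(f'+Af)-2\nu\nabla\theta_n\cdot\nabla f
 +\bigl(\eta\theta_nS_nW+\fa_n(1+\theta_n)\bigr)f-\eta WQ(\theta_nf).
\]
For the first two terms use \eqref{eq:theta}, which gives
$\|\nabla\theta_n\|_{C^{-1/2}}\lesssim K^{-1/3}$. The coefficient of $f$ in the
third is $O(MK^{3\eps})$ in $C^{-\eps}$, since
$\|S_nW\|_\infty\lesssim MK^{1+\eps}$. For the last, use
$L^{4/3}\subset H^{-3/4}$, $\|W\|_4\le NM$ and Lemma~\ref{lem:proj}.
\end{proof}

For a merely H\"older path, we apply this to each scale of the path with a
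much higher frequency $K$. For $f$ with $f_0=0$, put
\[
 \tn f_s=\sup_{r\le s}\|f_r\|_{H^\alpha}
 +\sup_{r<r'\le s}\frac{\|f_{r'}-f_r\|}{(r'-r)^\alpha}.
\]

\begin{lemma}[The corrector]\label{lem:corr}
Let $f$ take values in $E_N$, with $f_0=0$ and $\tn f_T<\infty$. There is a
$C^1$ path $\cK f$ in $E_N$ such that
\[
 \cL\cK f+\eta P(Wf)+cf=\eta P(W\odot f)+\mathcal Rf,
\]
where
\[
 \|\mathcal Rf(s)\|_{H^{-\beta}}\lesssim M^2\tn f_s,\qquad
 \|\cK f(s)\|_{C^{3/4}}\lesssim s\tn f_s,\qquad
 \|\cK f\|_{C^{1/8}([0,T];L^2)}\lesssim\tn f_T .
\]
\end{lemma}
\begin{proof}
\emph{Definition.}
Extend $f$ by zero to negative times. For $j\ge0$ put
\[
 f^{\le j}(s)=2^j\int_{s-2^{-j}}^sS_jf_r\,dr,\qquad
 f^j=f^{\le j}-f^{\le j-1},\qquad
 \cK f=P\sum_{j\ge0}\theta_{20j}f^j,
\]
with $f^{\le-1}=0$ and $\theta_n$ built from $Y_+$. The sum is finite, since
$Y_+$ has finitely many modes. Fix $s$ and normalize $\tn f_s=1$. At time $s$,
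\[
 \|f-f^{\le j}\|\lesssim2^{-\alpha j},\quad
 \|f^j\|_{H^{2\eps}}\lesssim2^{-98\eps j},\quad
 \|f^j\|_{H^2}+\|(f^j)'\|\lesssim4^j,\quad
 \|f^j\|_{C^1}\lesssim2^{7j/2}s .
\]
The last bound is Bernstein's inequality applied to $\|f^j\|\lesssim2^js$.

\emph{Size.}
By \eqref{eq:theta}, $\|\theta_{20j}\|_{C^{4/5}}\lesssim2^{(-4+20\eps)j}$.
This gives the $C^{3/4}$ bound. For the time regularity use
\[
 \|\theta_n(r)-\theta_n(r')\|_\infty
 \lesssim\min(|r-r'|^{1/4},K^{-1+\eps})\le|r-r'|^{1/8}K^{-1/3}.
\]

\emph{The equation.}
Apply Lemma~\ref{lem:one} to $f^j$ with $n=20j$. The error is
$O(M^2(2^{-38\eps j}+2^{-4j}))$, which is summable. Moreover, with
$j(i)=\lceil i/20\rceil-1$,
\[
 Wf-W\odot f-\sum_j\bigl((I-S_{20j})W\bigr)f^j
 =\sum_i\Delta_iW\,\bigl(S_{i-3}f-f^{\le j(i)}\bigr).
\]
The $i$th term has frequencies $\la k\ra\asymp2^i$ and $L^2$ norm
$O(M2^{(1+\eps/2-5\eps)i})$. So the sum is $O(M)$ in $H^{-\beta}$.
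\end{proof}

The backward form of Lemma~\ref{lem:one} gives continuity in time. Let
$\|\cdot\|_*$ be the norm on $E_N$ dual to
$\|\cdot\|_{H^\beta}+\|\cdot\|_{C^{3/4}}$.

\begin{lemma}[Time regularity]\label{lem:time}
For an absolutely continuous path $f$ in $E_N$, on an interval
$I\subset[0,T]$,
\[
 \|f\|_{C^{1/8}(I;H^{-3})}\lesssim\|f\|_{L^\infty(I;L^2)}
 +\|f\|_{L^2(I;H^{3/4})}+\bigl\|\,\|\cL f\|_*\bigr\|_{L^{4/3}(I)} .
\]
\end{lemma}
\begin{proof}
Normalize the right side to one. Take $e\in E_N$ with $\|e\|_{H^3}\le1$, and
put $\phi=e+P(\theta_ne)$, with $\theta_n$ built from $Y_-$. Then $\phi$ is
bounded in $H^\beta\cap C^{3/4}$ and $\|\phi-e\|\lesssim K^{-1/2}$. By
Lemma~\ref{lem:one},
\[
 \|\cL^*\phi\|_{H^{-3/4}}
 \lesssim\|Ae+\eta eS_nW\|_{H^{-3/4}}+M^2K^{3\eps}\lesssim M^2K^{1/2}.
\]
Integrating $\la f,\phi\ra'=\la\cL f,\phi\ra-\la f,\cL^*\phi\ra$ gives
$|\la f_s-f_r,e\ra|\lesssim K^{-1/2}+K^{1/2}|s-r|^{1/4}$. Choose
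$K\asymp|s-r|^{-1/4}$.
\end{proof}

\subsection{The solution on a shifted path}

Shift the fixed Brownian path by $\int_0^\cdot\fh$, where
$\fh\in L^2(0,T;E_N)$ has norm $\varkappa$. The objects $X,u,b,\chi,V$ now
refer to the shifted path. The Gaussian data $Z,W,\Psi,M$ and the weights
still refer to the original one. The symbol $\lk$ allows a factor
$(1+\varkappa)^C$. Define
\[
 \psi=-g(\Psi+\cK\Psi),\qquad\bar X=Z+\psi,\qquad y=X-\bar X,\qquad
 \Xi=\eta(2Z\psi+\psi^2).
\]
Since $\tn\Psi_T\lesssim1$, Lemmas~\ref{lem:good} and~\ref{lem:corr} give
\[
 \|\psi\|_\infty+\|\bar X\|_{H^{-\beta}}\lesssim s^{1/4-},\qquad
 \|\bar X\|_{C^{-3/5}}\lesssim1,\qquad
 \|\Xi\|_{C^{-3/5}}+\|Z\psi^2\|_{C^{-3/5}}\lesssim M .
\]
For the last bound, expand $\psi$ and multiply $Z$ and $Z\Psi$ by
$\cK\Psi\in C^{3/4}$.

\begin{proposition}[The solution]\label{prop:state}
For $s\le T$,
\begin{equation}\label{eq:state}
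 \|y_s\|^2+\int_0^s(D_y^2+\|y\|_4^4)\,dr\lesssim s^{1/2-}+s\varkappa^2 .
\end{equation}
Moreover $\|y\|_{C^{1/8}([0,T];H^{-3})}\lk1$.
\end{proposition}
\begin{proof}
\emph{The equation.}
Expand the cube in $F(Z+\psi)$. By Lemma~\ref{lem:corr} and $c=3g\eta C_2$,
the residual $\mathcal F=\psi'+A\psi+F(\bar X)$ equals
\[
 \mathcal F=-g\eta\bigl(P(W\odot\Psi)-3C_2Z\bigr)-g\mathcal R\Psi-d\bar X
 +P(\eta Z\psi^2+g\psi^3).
\]
Thus $\|\mathcal F\|_{H^{-\beta}}\lesssim M^2+s^{-1/4-}$. The difference $y$
starts at zero and solves
\begin{equation}\label{eq:y}
 \cL y=-P\bigl(gy^3+\eta\bar Xy^2+(\Xi-d)y\bigr)-\mathcal F+\sqrt{2a}\,\fh .
\end{equation}

\emph{The energy.}
Apply Lemma~\ref{lem:energy} to $y$. For small $T$ the cube is coercive:
\[
 \la y^3,\phi_y\ra=\|y\|_4^4+\la y^3,P((m-1)y)\ra\ge\tfrac12\|y\|_4^4 .
\]
H\"older's inequality for increments and \eqref{eq:sob} give
$[y^2\phi_y]_\beta\lesssim\|y\|_4^2D_y$. So by \eqref{eq:interp} and Young,
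for any $\delta>0$,
\[
 |\la\bar X,y^2\phi_y\ra|\lesssim\|y\|_4^2\|y\|^{1/3}D_y^{2/3}
 \le\delta(\|y\|_4^4+D_y^2)+C_\delta\|y\|^2 .
\]
By \eqref{eq:tame}, $|\la\Xi,y\phi_y\ra|\lesssim M\|y\|D_y$. Also
$|\la\mathcal F,\phi_y\ra|\lesssim\|\mathcal F\|_{H^{-\beta}}D_y$. Fix $s$ and
use $\|\fh\|\|y\|\le s\|\fh\|^2+\|y\|^2/s$. For $r\le s$ we obtain, with some
$c_0>0$,
\[
 \cE_y'+c_0(D_y^2+\|y\|_4^4)
 \le C(M^{16}+r^{-1/2}+s^{-1})\cE_y+C(M^4+r^{-1/2-}+s\|\fh\|^2).
\]
Gronwall's lemma proves \eqref{eq:state}.

\emph{Time regularity.}
By \eqref{eq:y} and \eqref{eq:tame},
\[
 \|\cL y\|_*\lesssim\|y\|_4^3+(\|y\|+M)D_y+s^{-1/2}\|y\|
 +\|\mathcal F\|_{H^{-\beta}}+\|\fh\| .
\]
The $L^{4/3}(0,T)$ norm of this is $\lk1$. Apply Lemma~\ref{lem:time}.
\end{proof}

\subsection{The velocity on a shifted path}

\begin{proposition}[The velocity]\label{prop:vel}
For $0<s\le T$ and $0<\tau<T$,
\[
 \|u_s\|+s\|\chi_s\|\lk e^{CT\varkappa^2}s^{1/4-},\qquad
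 \|(X,V)\|_{C^{1/8}([\tau,T];H^{-3})}\lk C_\tau e^{CT\varkappa^2}.
\]
\end{proposition}
\begin{proof}
\emph{The smooth part.}
The shifted Gaussian field is $Z+z$, where $z'+Az=\sqrt{2a}\,\fh$ and
$\|z_s\|\lesssim s^{1/2}\varkappa$. Hence $u=\psi+y-z$ satisfies
$\|u_s\|\lk s^{1/4-}$, and $b=B_s(Z+2\psi+2y-z)$. The operator $sB_s$ is a
smooth, rapidly decreasing function of $sA$. Since $Z$ is bounded in
$C^{-1/2-\eps}$,
\begin{equation}\label{eq:b}
 \|b\|_{H^j}\lk s^{-5/4-j/2-}\quad(0\le j\le2),\qquad
 \|b\|_\infty+s^{1/2}\|\nabla b\|_\infty\lk s^{-3/2-}.
\end{equation}
Each of $Z,\psi,y,z$ has norm $\lk1$ in $C^{1/8}([0,T];H^{-3})$, and so does
$X$. Put $\hat b_s=s^2b_s$. For $s/2\le r<s$ we get
\[
 \|\hat b_s-\hat b_r\|\lk\min\bigl(s^{3/4-},\,s^{-1}(s-r)^{1/8}\bigr)
 \le s^{3/4-}(s-r)^\alpha .
\]
For $r<s/2$ the same bound follows from \eqref{eq:b}. Thus
$\tn{\hat b}_s\lk s^{3/4-}$.

\emph{The corrected equation.}
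We have $DF(X)=P(\eta W+c+\mathcal V)$, with
$\mathcal V=\Xi-d+2\eta\bar Xy+\eta y^2$. Put $\ell=s^{-2}\cK\hat b$ and
$f=\chi-\ell$. Then $\|\ell\|_{C^{3/4}}\lk s^{-1/4-}$. By \eqref{eq:chi} and
Lemma~\ref{lem:corr},
\begin{equation}\label{eq:f}
\begin{gathered}
 \cL f+2Bf+P(\mathcal Vf)=\mathcal S,\\
 \mathcal S=-\eta P(W\odot b)-s^{-2}\mathcal R\hat b+2(s^{-1}-B)\ell+2ABu
 -P(\mathcal V\tilde b),\qquad\tilde b=b+\ell .
\end{gathered}
\end{equation}

\emph{The source.}
Put $\mathcal M=M^2+s^{1/4}(D_y+\|y\|_4^2)$. By \eqref{eq:state},
$\int_0^s\mathcal M^2\lk s^{1-}$. We claim that, for $\phi\in E_N$,
\begin{equation}\label{eq:source}
 |\la\mathcal S,\phi\ra|
 \lk s^{-5/4-}\mathcal M\,\bigl(\|\phi\|_{H^\beta}+s^{-1/2}\|\phi\|\bigr).
\end{equation}
Indeed, $\|s^{-2}\mathcal R\hat b\|_{H^{-\beta}}\lk M^2s^{-5/4-}$ and
$\|W\odot b\|\lesssim M\|b\|_{H^{1+\eps}}\lk Ms^{-7/4-}$. The terms
$(s^{-1}-B)\ell$, $ABu$ and $d\tilde b$ have $L^2$ norm $\lk s^{-7/4-}$, and
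$\|y^2\tilde b\|\lk s^{-3/2-}\|y\|_4^2$. For $\Xi\tilde b$ and $\bar Xy\tilde b$,
apply \eqref{eq:tame} with
\[
 \|\tilde b\|+\|y\tilde b\|\lk s^{-5/4-},\qquad
 \|\tilde b\|_{H^{2/3}}+\|y\tilde b\|_{H^{2/3}}\lk s^{-7/4-}+s^{-3/2-}D_y .
\]
The last bound uses $\|y\tilde b\|_{H^{2/3}}\lesssim
\|y\|_{H^{2/3}}\|\tilde b\|_\infty+\|y\|\|\tilde b\|_{C^{3/4}}$.
This proves \eqref{eq:source}.

\emph{The damping.}
Apply Lemma~\ref{lem:energy} to $f$, and let $v=f/h_+$. Both $f$ and $mf$ are
within $CT^{1/4}\|f\|$ of $v$. Since $A+2B\ge1/s$, for small $T$,
\[
 \tfrac9{10}D_f^2+2\la Bf,\phi_f\ra
 \ge\tfrac9{10}\la(A+2B)v,v\ra-\frac{CT^{1/4}}s\|f\|^2
 \ge\frac{17}{20s}\cE_f .
\]

\emph{The potential.}
Put $E=\|yf\|$. By Lemma~\ref{lem:proj} and \eqref{eq:sob},
\[
 \la y^2f,\phi_f\ra=\int my^2f^2-\la y^2f,Q(mf)\ra
 \ge\tfrac12E^2-CE\|y\|_4\|f\|^{1/2}D_f^{1/2}.
\]
Next, $\|yf\phi_f\|_1\lesssim E\|f\|$ and
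$[yf\phi_f]_\beta\lesssim D_y\|f\|_4^2+\|y\|_4\|f\|_4D_f$. So
\eqref{eq:interp} and \eqref{eq:sob} give
\[
 |\la\bar X,yf\phi_f\ra|\lesssim E^{1/3}D_f\,(D_y\|f\|)^{2/3}
 +E^{1/3}D_f^{7/6}\,(\|y\|_4^{4/3}\|f\|)^{1/2}.
\]
By Young, the error terms in these two displays are at most
$\delta(E^2+D_f^2)+C_\delta(1+D_y^2+\|y\|_4^4)\|f\|^2$. Finally,
$|\la\Xi-d,f\phi_f\ra|\lesssim M\|f\|D_f+s^{-1/2}\|f\|^2$.

\emph{Integration.}
Combining these bounds with \eqref{eq:source} yields
\[
 \cE_f'+\frac8{5s}\cE_f+c_0D_f^2
 \le\Gamma\cE_f+C(1+\varkappa)^Cs^{-5/2-}\mathcal M^2,\qquad
 \Gamma=C(M^{16}+s^{-1/2}+D_y^2+\|y\|_4^4).
\]
By \eqref{eq:state}, $\int_0^T\Gamma\le C+CT\varkappa^2$. Also
$s^{8/5}\cE_f\to0$ as $s\downarrow0$, because $\chi$ is bounded for fixed $N$
and $\|\ell\|\lk s^{-1/4-}$. Gronwall's lemma and summation over dyadic time
intervals give
\[
 s^{8/5}\cE_f(s)+\int_0^sr^{8/5}D_f^2\,dr
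 \lk e^{CT\varkappa^2}\int_0^sr^{-9/10-}\mathcal M^2\,dr
 \lk e^{CT\varkappa^2}s^{1/10-}.
\]
Hence $\|\chi_s\|\le\|f_s\|+\|\ell_s\|\lk e^{CT\varkappa^2}s^{-3/4-}$.

On $[\tau,T]$, equations \eqref{eq:f}, \eqref{eq:source} and \eqref{eq:tame}
give
\[
 \|\cL f\|_*\lk C_\tau\bigl(\mathcal M+MD_f+(1+D_y+\|y\|_4^2)\|f\|\bigr).
\]
Lemma~\ref{lem:time} therefore bounds $f$ in $C^{1/8}([\tau,T];H^{-3})$.
The paths $b$ and $\ell$ are already bounded there, and $V=b+\ell+f$.
\end{proof}

\subsection{End of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{th:phi}]
\emph{Finite cutoff.}
Fix $T$ so small that $CT\le1/100$ in Proposition~\ref{prop:vel}, and put
$t_0=T/2$. Lemma~\ref{lem:borell} gives, uniformly in $N$,
\begin{equation}\label{eq:moments}
 \|u_t\|_{L^4(\Omega;L^2)}+t\|\chi_t\|_{L^4(\Omega;L^2)}
 \lesssim t^{1/4-\varpi}.
\end{equation}
It also bounds $X$ and $V$ in $L^4(\Omega;C^{1/8}([\tau,T];H^{-3}))$. Since
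$V-BX=Bu+\chi$, Proposition~\ref{prop:bismut} and Lemma~\ref{lem:compare} give
\[
 e_N(t)+\bigl|\sqrt{\cA_{g,N}(t)}-\sqrt{\cA_{0,N}(t)}\bigr|
 \lesssim t^{-3/4-\varpi}.
\]
As $\sqrt{\cA_{0,N}(t)}\lesssim t^{-7/8}$, this proves \eqref{eq:mainN}.
The last sentence of the theorem follows from Lemma~\ref{lem:gauss}.

\emph{Limit curves.}
We have $\|V_t\|_{L^2(\Omega;H)}\lesssim t^{-7/8}$, and $\rho_N$ solves the
continuity equation with vector field $\E[V_t\mid X_t]$. The $W_2$ speed of
such a curve is at most the $L^2$ norm of the field
\cite[Theorem~8.3.1]{AGS}. Hence
\begin{equation}\label{eq:ac}
 W_2(\rho_{N,s},\rho_{N,t})\le C\int_s^tr^{-7/8}\,dr,\qquad0\le s\le t\le T .
\end{equation}
By \eqref{eq:moments}, $X_t$ is bounded in $L^4(\Omega;H^{-3/5})$, and
$H^{-3/5}$ embeds compactly in $H$. By Arzel\`a--Ascoli, the curves $\rho_N$
are precompact in $C([0,T];\mathcal P_2(H))$. So full law curves exist, and
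each is the restriction of a uniform $W_2$ limit $\rho$ along a subsequence.
This limit satisfies \eqref{eq:ac}, which gives both absolute continuity
statements. It also satisfies $W_2(\rho_t,\gamma_t)\lesssim t^{1/4-\varpi}$.

\emph{Every positive time.}
On $[\tau,T]$, both $X_t$ and $V_t$ are bounded in $L^2(\Omega;H^{-3/5})$ and
uniformly H\"older in $L^2(\Omega;H^{-3})$. By interpolation they are
equicontinuous in $L^2(\Omega;H)$. For a test $\varphi$, the derivatives
$\frac d{dt}\int\varphi\,d\rho_{N,t}=\E\la\nabla\varphi(X_t),V_t\ra_H$ are
therefore bounded and equicontinuous. Thus $\int\varphi\,d\rho_t$ is $C^1$ on
$(0,T)$, and the derivatives converge at every time. Convergence in $W_2$ now
lets us pass to the limit in
\[
 \Bigl|\frac d{dt}\int\varphi\,d\rho_{N,t}
 -\int\la\nabla\varphi,B_tx\ra_H\,d\rho_{N,t}\Bigr|
 \le Ct^{-3/4-\varpi}\|\nabla\varphi\|_{L^2(\rho_{N,t})}.
\]
So $e(t)\lesssim t^{-3/4-\varpi}$ for every $0<t\le t_0$.
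Lemmas~\ref{lem:compare} and~\ref{lem:gauss} give \eqref{eq:mainfull}.
\end{proof}

\section{Further remarks}

\paragraph{The limit field.}
In a separate proposition, \cite{A} shows that the whole Galerkin sequence
converges to the solution constructed in \cite{CC,MW}; see also
\cite[Appendix~A]{BDNY} for the local theory with sharp cutoffs. We neither
use nor reprove that proposition. Theorem~\ref{th:phi} holds for every limit
point, and so in particular for that field.

\paragraph{Where the gradient structure enters.}
It is used only in Proposition~\ref{prop:bismut}, through the relation between
$L$ and $\mathcal D$. KPZ is not a gradient system, which is why
Section~\ref{sec:kpz} keeps the rotation of the noise.

\appendix

\section{The Gaussian data}\label{app:gauss}

We prove Lemma~\ref{lem:good}. Write $F_k$ for a Fourier coefficient and
$\|\cdot\|_\Omega$ for the $L^2(\Omega)$ norm. For $k\in\Lambda_N$,
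\[
 G_k(s,r):=\E Z_k(s)\overline{Z_k(r)}
 =\frac a{\lambda_k}e^{-\lambda_k|s-r|}\bigl(1-e^{-2\lambda_k\min(s,r)}\bigr),
\]
and $G_k=0$ otherwise. All fields below are stationary in space and lie in a
fixed finite sum of Wiener chaoses. We use Wick's formula and three standard
facts \cite{Jan,MWX}.
\begin{enumerate}
\item[(a)] If $\gamma,\gamma'\le3<\gamma+\gamma'$, then
$\sum_l\la l\ra^{-\gamma}\la k-l\ra^{-\gamma'}\lesssim\la k\ra^{3-\gamma-\gamma'}$,
with an extra factor $\log(e\la k\ra)$ if an exponent equals $3$.
\item[(b)] If $\sum_{\la k\ra\asymp K}\|F_k\|_\Omega^2\lesssim K^{-2\gamma}$ for
all $K$, then $\|F\|_{C^{\gamma'}}$ has bounded moments of all orders for
$\gamma'<\gamma$. This follows from hypercontractivity and Bernstein's
inequality.
\item[(c)] Wick products satisfy
$\|\sum_lF_l\diamond F'_{k-l}\|_\Omega^2
\lesssim\sum_l\|F_l\|_\Omega^2\|F'_{k-l}\|_\Omega^2$, because the kernels are
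orthogonal before symmetrization.
\end{enumerate}
Time integrals are bounded by Minkowski's inequality unless stated otherwise.
Throughout, $\delta>0$ is arbitrarily small.

\subsection{The basic fields}

By (a), $\|W_k\|_\Omega^2\lesssim\la k\ra^{-1}$, and so
$\|(Y_\pm)_k\|_\Omega^2\lesssim\la k\ra^{-5}$. Both fields have spectrum in
$\Lambda_{2N}$. Hence $W(x)$ and $\Delta Y_\pm(x)$ are $O(N)$ in every
$L^p(\Omega)$.

Using $G_p(s,r)\lesssim\la p\ra^{-7/3}|s-r|^{-1/6}$ and (a) twice, the time
covariance of $(W_3)_k$ is $O((\lambda_k|s-r|)^{-1/2})$. Therefore
\[
 \Bigl\|\int_r^se^{-\lambda_k(s-r')}(W_3)_k(r')\,dr'\Bigr\|_\Omega^2
 \lesssim\lambda_k^{-2}\min(1,\lambda_k|s-r|)^{3/2}.
\]
It follows that
\[
 \la k\ra^2\|Z_k(s)-Z_k(r)\|_\Omega^2+\la k\ra^4\|\Psi_k(s)-\Psi_k(r)\|_\Omega^2
 \lesssim\min(1,\lambda_k|s-r|).
\]
By (b) and Kolmogorov's criterion, the H\"older constants in
Lemma~\ref{lem:good} have bounded moments for $\vartheta=0$ and
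$\vartheta=1/4$. Interpolation gives the other values.

\subsection{The products with \texorpdfstring{$Z$}{Z}}

Let $\Theta$ be the single contraction of $Z$ with $\Psi$:
\[
 \Theta_k(s)=3\sum_l\mathbf1_{k+l\in\Lambda_N}
 \int_0^se^{-\lambda_{k+l}(s-r)}G_l(s,r)W_k(r)\,dr .
\]
By (a), $\|\Theta_k\|_\Omega\lesssim\la k\ra^{-1/2}\sum_l(\lambda_l\lambda_{k+l})^{-1}
\lesssim\la k\ra^{-3/2}$. So $\Theta$ has bounded moments in $C^{-\delta}$.
Gaussian integration by parts gives
\[
 Z\Psi=Z\diamond\Psi+\Theta,\qquad Z\Psi^2=Z\diamond(\Psi^2)+2\Theta\Psi .
\]
For $F=\Psi$ or $\Psi^2$, (c) and $\sum_{|k|\le K}\la k-l\ra^{-2}\lesssim K$ give
$\sum_{|k|\le K}\|(Z\diamond F)_k\|_\Omega^2\lesssim K\,\E F(x)^2\lesssim K$.
Thus both products have bounded moments in $C^{-3/5}$.

\subsection{The two terms that need the counterterm}

Put $n_{pq}=\min(\la p\ra,\la q\ra,\la p+q\ra)$. We have
\begin{equation}\label{eq:sunset}
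 \sum_{p,q}\mathsf s_{pq}\,n_{pq}^{-\delta}<\infty,\qquad
 \sum_{\substack{p,q\in\Lambda_N\\|p+q|_\infty>N/2}}\mathsf s_{pq}\lesssim1 .
\end{equation}
For the first sum, bound $\mathsf s_{pq}$ by the symmetric expression
$2a^2/(\lambda_p\lambda_q\lambda_{p+q})$, assume $n_{pq}=\la p\ra$, and sum over
$q$ by (a). In the second, one frequency, say $p$, has size $N$, and then
$\mathsf s_{pq}\lesssim N^{-4}\la q\ra^{-2}$.

\emph{The gradient square.}
The fourth chaos of $|\nabla Y_\pm|^2$ has variance
$O(\la k\ra^{-3+\delta})$ at frequency $k$, by (c) and (a). In the second
chaos, the terms with different pairs $\{p,q\}$ of free frequencies,
$p+q=k$, are orthogonal. Each has norm at most
\[
 \frac C{\la p\ra\la q\ra}\sum_l\frac1{\la l\ra^2\la p+l\ra\la q-l\ra}
 \lesssim\frac{\la k\ra^{-1+\delta}}{\la p\ra\la q\ra}.
\]
Here we assumed $|q|\ge|k|/2$, by symmetry, and used
$\la l\ra^{-2}\la p+l\ra^{-1}\le\la l\ra^{-3}+\la p+l\ra^{-3}$ and (a). So this
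chaos has variance $O(\la k\ra^{-3+2\delta})$.

For the mean, put $l=p+q$ and note that
\[
 \int_0^\infty\!\!\int_0^\infty
 e^{-\lambda_l(x+x')-(\lambda_p+\lambda_q)|x-x'|}\,dx\,dx'
 =\frac1{\lambda_l(\lambda_p+\lambda_q+\lambda_l)} .
\]
Hence $\nu\E|\nabla Y_\pm(s)|^2=\sum_{p,q\in\Lambda_N}\mathsf s_{pq}\tau_{pq}$.
The factor $\tau_{pq}\in[0,1]$ is $1-\mu/\lambda_l$ times an average against
this integrand, normalized. What is averaged is the indicator of the time
domain times the last factors of $G_p$ and $G_q$. Under this average, $x$ and
$x'$ have mean $O(\lambda_l^{-1})$. When both are below $s(T-s)/2$, the
indicator is one and the other factors are $1-O(1/(n_{pq}^2s))$. Therefore
$1-\tau_{pq}\lesssim(n_{pq}s(T-s))^{-\delta}$. By \eqref{eq:sunset},
\[
 \bigl|C_2-\nu\E|\nabla Y_\pm(s)|^2\bigr|\lesssim(s(T-s))^{-\delta}.
\]

\emph{The product $W\odot\Psi$.}
Let $\mathsf m(l,l')$ be the bounded multiplier of $\odot$, where $l$ is the
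frequency of $W$. It vanishes unless $\la l\ra\lesssim\la l'\ra$, and equals one
if $|l'|>|l|/2$. At frequency $k$, the fifth chaos has variance at most
\[
 C\sum_{\la l'\ra\gtrsim\la k\ra}\la k-l'\ra^{-1}\la l'\ra^{-4}
 \lesssim\la k\ra^{-3/2}\sum_{l'}\la k-l'\ra^{-1}\la l'\ra^{-5/2}
 \lesssim\la k\ra^{-2}.
\]
The third chaos is a sum of Wick products of $Z_{k-l}$ with terms bounded
exactly as $\Theta_l$. Its variance is at most
$C\sum_l\la k-l\ra^{-2}\la l\ra^{-3}\lesssim\la k\ra^{-2+\delta}$.

For $k\in\Lambda_N$, the first chaos is
$3\sum_{p,q\in\Lambda_N}\mathbf1_{k+l\in\Lambda_N}\mathsf s_{pq}\tilde Z_{pq}$,
where $l=p+q$ and
\begin{multline*}
 \tilde Z_{pq}=\mathsf m(-l,k+l)(\lambda_p+\lambda_q+\lambda_l)
 \int_0^se^{-(\lambda_p+\lambda_q+\lambda_{k+l})x}\\
 \times(1-e^{-2\lambda_p(s-x)})(1-e^{-2\lambda_q(s-x)})Z_k(s-x)\,dx .
\end{multline*}
Always $\|\tilde Z_{pq}\|_\Omega\lesssim\la k\ra^{-1}$, since
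$\lambda_l\lesssim\lambda_p+\lambda_q$. Suppose that $n_{pq}\gg\la k\ra$. Then
$\mathsf m=1$ and $\lambda_{k+l}/\lambda_l=1+O(\la k\ra/n_{pq})$. The
exponential weight has mean $O(n_{pq}^{-2})$, and
$\|Z_k(s-x)-Z_k(s)\|_\Omega\lesssim x^{1/2}$. The initial-time factors cost
$O(1/(n_{pq}^2s))$ as above. In all cases,
\[
 \|\tilde Z_{pq}-Z_k(s)\|_\Omega
 \lesssim\la k\ra^{-1}\min\Bigl(1,\frac{\la k\ra}{n_{pq}s}\Bigr)
 \le\la k\ra^{-1}\Bigl(\frac{\la k\ra}{n_{pq}s}\Bigr)^\delta .
\]
If $\mathbf1_{k+l\in\Lambda_N}\ne\mathbf1_{l\in\Lambda_N}$, then either
$|l|_\infty>N/2$, or $|k|_\infty>N/2$ and so $n_{pq}\lesssim\la k\ra$.
By \eqref{eq:sunset}, the first chaos therefore differs from $3C_2Z_k(s)$ by
$O(\la k\ra^{-1+\delta}s^{-\delta})$ in $L^2(\Omega)$. So
$P(W\odot\Psi)-3C_2Z$ is $O(s^{-\delta})$ in every $L^p(\Omega;H^{-3/4})$.

Altogether, $\|M(s)\|_{L^p(\Omega)}\le C_{p,\delta}(s(T-s))^{-\delta}$ for all
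$p$ and $\delta$. Take $p=1/\eps^2$ and $\delta\le1/(4p)$. Then
$\E\int_0^TM^p\lesssim1$, and Markov's inequality proves
Lemma~\ref{lem:good}.\qed

\section{The Galerkin projection}

\begin{lemma}\label{lem:proj}
On $\mathcal G$, for $n\ge-1$, $v\in H^1$ and $f\in E_N$,
\[
 \|Q(\theta_nv)\|\lesssim N^{-1}\bigl(K^{-1+\eps}\|v\|_{H^1}
 +M\|v\|_{H^{2\eps}}\bigr),\qquad
 \|Q(mf)\|_4\lesssim\|f\|_{H^{1/2}} .
\]
\end{lemma}
\begin{proof}
\emph{The first bound.}
Since $Y^n$ has spectrum in $\Lambda_{2N}$, Bernstein's inequality gives
$\|\nabla Y^n\|_\infty\lesssim\min(N^\eps,NK^{-1+\eps})$. Hence
$\|\nabla\theta_n\|_\infty\lesssim NK^{-1+\eps}$ and
$\|\Delta\theta_n\|_{3/(2\eps)}\lesssim NM$. Now
\[
 \|Q(\theta_nv)\|\lesssim\|\theta_n\|_\infty\|Qv\|+N^{-2}\|\Delta(\theta_nPv)\| .
\]
Expand the Laplacian. Use $\|Qv\|\lesssim N^{-1}\|v\|_{H^1}$,
$\|\Delta Pv\|\lesssim N\|v\|_{H^1}$, and the Sobolev bound
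$\|Pv\,\Delta\theta_n\|\lesssim\|v\|_{H^{2\eps}}\|\Delta\theta_n\|_{3/(2\eps)}$.

\emph{The second bound.}
A function with $J$ Fourier modes satisfies $\|\cdot\|_4\le J^{1/4}\|\cdot\|$.
If $2^{i+1}\le N/2$, then $Q(f\Delta_im)$ has $O(N^22^i)$ modes, all just
outside $\Lambda_N$. It involves only the modes $|k|_\infty>N/2$ of $f$. So
\[
 \|Q(f\Delta_im)\|_4\lesssim(N^22^i)^{1/4}\,2^{-(1-\eps)i}\,N^{-1/2}
 \|f\|_{H^{1/2}} .
\]
For larger $i$ there are $O(2^{3i})$ modes, and the bound is
$C2^{(3/4-1+\eps)i}\|f\|$. Sum over $i$.
\end{proof}

\section*{Order of the argument}

For $\Phi^4_3$, the appendices come first (Lemmas~\ref{lem:good}
and~\ref{lem:proj}). They give the linear estimates,
Lemmas~\ref{lem:energy}--\ref{lem:time}. These are applied to the solution
(Proposition~\ref{prop:state}) and then to the velocity
(Proposition~\ref{prop:vel}). Proposition~\ref{prop:bismut} is independent of
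all of them. Section~\ref{sec:kpz} uses only Section~\ref{sec:common}.

\end{document}
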